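\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathcal C}\newcommand{\CD}{\mathcal D}\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}\newcommand{\CP}{\mathcal P}\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}\newcommand{\CU}{\mathcal U}\newcommand{\CY}{\mathcal Y}
\newcommand{\load}{\operatorname{load}}

\title{Subexponential FPT Algorithms for Generalized Cycle Hitting Problems on Minor-Free Graphs, without Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
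\maketitle

\begin{abstract}
Marx, Misra, Neuen, and Tale gave $n^{O(\sqrt k)}$ time algorithms on planar graphs for deleting $k$ variables from a permutation CSP so that every connected, or every 2-connected, component becomes satisfiable under given size constraints. Bandyapadhyay et al.\ extended this to $H$-minor-free graphs. A subexponential FPT algorithm followed only for those problems that also have a suitable kernel.

We remove the need for a kernel. On $H$-minor-free graphs, every problem of the framework can be solved in randomized time $\kappa^{O(\sqrt k\log k)}n^{O(1)}$, where $\kappa$ depends on $k$, the domain, and the size constraints, but not on the number of variables. For $\kappa=k^{O(1)}$ we obtain deterministic time $2^{O(\sqrt k\log^2k)}n^{O(1)}$. This covers \textsc{Node Unique Label Cover} and \textsc{Subset Odd Cycle Transversal}, and the method also applies to \textsc{Minimum Bisection}. Assuming the ETH, the exponent is optimal up to the factor $\log k$.
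\end{abstract}

\section{Introduction}

On planar and minor-free graphs, many parameterized problems admit algorithms whose exponent grows like $\sqrt k$ rather than $k$. Such results come in two strengths. The weaker running time is $n^{O(\sqrt k)}$. The stronger one, $2^{\sqrt k\,\mathrm{polylog}(k)}n^{O(1)}$, is subexponential and fixed-parameter tractable at once.

For cut and cycle hitting problems, a general result of the weaker kind is due to Marx, Misra, Neuen, and Tale~\cite{MMNT}. The input is a binary CSP in which the value of a variable determines the values of its neighbors. We have to delete $k$ variables or constraints so that each remaining component is satisfiable. In the second version of the problem, this is required of each 2-connected component. In addition, a set $\CS$ of size constraints bounds weighted counts of the values in each component. Marx et al.\ solved both versions on planar graphs in time $(n+|D|+\|\CS\|)^{O(\sqrt k)}$, where $D$ is the domain and $\|\CS\|$ is essentially the product of the bounds in $\CS$. Bandyapadhyay et al.~\cite{RCD} proved the contraction decomposition conjectured in~\cite{MMNT}, which extends these algorithms to $H$-minor-free graphs.

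These algorithms guess about $\sqrt k$ vertices of the solution, which puts $n$ in the base of the running time. The known remedy is to shrink the instance first, by a problem-specific kernel or candidate set. This has been done for \textsc{Odd Cycle Transversal}, \textsc{Multiway Cut}, \textsc{Group Feedback Vertex Set}, and \textsc{Subset Feedback Vertex Set}, among others~\cite{MMNT,BLLSX,RCD}; see~\cite{ESW} for recent progress on such kernels. It does not cover the framework as a whole. For instance, \textsc{Subset Odd Cycle Transversal} is singled out in~\cite{MMNT} as a problem for which the kernel is missing.

We show that no kernel is needed. Throughout, $H$ is fixed, $n$ is the size of the input, and
\[\kappa:=k+|D|+\|\CS\|.\]
Hidden constants, including the exponent of $n$, may depend on $H$.

\begin{theorem}\label{thm:one}
On $H$-minor-free instances, \textsc{Perm CSP Vertex Deletion} and \textsc{Perm CSP Edge Deletion} with a set $\CS$ of $\le$- and $\ge$-constraints can be solved in randomized time
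\[\kappa^{O(\sqrt k\log k)}\,n^{O(1)}\]
and in deterministic time $\kappa^{O(\sqrt k\log(k\log\kappa))}n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:two}
The same bounds hold on $H$-minor-free instances of \textsc{2Conn Perm CSP Vertex Deletion} and \textsc{2Conn Perm CSP Edge Deletion} with a set $\CS$ of $\le$-constraints.
\end{theorem}

The randomized algorithms err only on yes-instances, with probability at most $2^{-n}$. The two bounds agree unless $\kappa$ is superexponential in every power of $k$.

\begin{corollary}\label{cor:apps}
On $H$-minor-free graphs, the vertex- and edge-deletion versions of the following problems can be solved in deterministic time $2^{O(\sqrt k\log^2k)}n^{O(1)}$:
\begin{enumerate}[label=(\roman*)]
\item \textsc{Subset Odd Cycle Transversal}, \textsc{Subset Feedback Vertex Set}, \textsc{Two Subset Feedback Vertex Set}, and \textsc{Multiway Cut};
\item \textsc{Unique Label Cover}, \textsc{(Subset) Group Feedback Vertex Set}, and \textsc{(2Conn) Component Order Connectivity}, if the domain size, the group order, or the component bound is $k^{O(1)}$.
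\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:bis}
The same holds for \textsc{Minimum Bisection} and \textsc{$s$-Way Cut}, where $k$ is the number of cut edges.
\end{corollary}

To our knowledge, no subexponential FPT algorithm was known, even on planar graphs, for \textsc{Unique Label Cover}, \textsc{Subset Odd Cycle Transversal}, \textsc{Subset Group Feedback Vertex Set}, or \textsc{Minimum Bisection}. On general graphs, the first of these can be solved in time $|D|^{O(k)}n^{O(1)}$~\cite{IWY} and the last in time $2^{O(k)}n^{O(1)}$~\cite{AKW,Kumabe}.

The bounds are close to optimal. By~\cite[Appendix~A]{MMNT}, the planar edge-deletion problem with $|D|=1$ and $\|\CS\|=n^{O(1)}$ has no $f(k)n^{o(\sqrt k)}$ time algorithm, assuming the ETH. So $\|\CS\|$ cannot be dropped from the base, and the exponent cannot be $o(\sqrt k)$. We do not reach the ideal bound $\kappa^{O(\sqrt k)}n^{O(1)}$. Because of the extra logarithm, the earlier algorithms remain faster when $\kappa$ is polynomial in $n$. As in~\cite{MMNT}, we do not allow $\ge$-constraints on 2-connected components.

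\subsection{Technical overview}

\paragraph{Sparse bags.}
The closest earlier technique is the pattern-sparse decomposition of Marx, Pilipczuk, and Pilipczuk~\cite{MPP}, which builds on Fomin et al.~\cite{FLMPPS} and Nederlof~\cite{Ned}; see also~\cite{BFG}. We borrow their central idea: a bag may have $\mathrm{poly}(k)$ vertices, provided that the solution contains only about $\sqrt k$ of them. That guarantee is not enough for deletion problems. A bag that avoids the solution $Z$ may still meet $k$ components of $G-Z$, each with its own labeling. Moreover, no part of the graph can be discarded.

\paragraph{Tethers.}
We therefore supply each bag with a small number of paths, called \emph{tethers}, that tie it together. With $\ell\approx\log k$, there are $\mathrm{poly}(k)$ tethers, they connect the bag into $O(\sqrt k\,\ell)$ groups, and $Z$ meets $O(\sqrt k\,\ell)$ of them. The dynamic program guesses \emph{which} tethers are met, but not \emph{where}. This costs $k^{O(1)}$ per tether instead of $n$ per vertex. Values then propagate along the remaining tethers.

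\paragraph{Finding tethers.}
We first find a separator whose tethers are light with respect to given vertex weights. For this we partition the graph twice along spanning trees of bounded degree; separators with such spanning forests also appear in~\cite{MPP}. The multiplicative weights method~\cite{AHK} then yields a short list of separators that works for every $Z$. Neither the Graph Minors Structure Theorem nor a contraction decomposition is used.

\paragraph{2-connected components.}
Instead of guessing the bodies of segments as in~\cite{MMNT}, we first decompose the graph along separators of constant size. In each part, only $O(k)$ places hold relevant cut vertices of $G-Z$, and we treat them like deleted vertices when choosing the tethers. The decomposition is found by local improvement, in the spirit of~\cite{lean}.

\subsection{Organization}
Section~\ref{sec:prelim} collects basic tools, and Section~\ref{sec:csp} defines the problems. Section~\ref{sec:structure} contains the structural results. The algorithms are given in Section~\ref{sec:alg}.

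\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Logarithms are binary, and we assume $2\le k\le n$ and $n\ge4$. A \emph{connected set} is a nonempty vertex set inducing a connected subgraph. We write $N(W)$ for the set of neighbors of $W$ outside $W$, and $N[W]=W\cup N(W)$. For a weight function $f$, we put $f(W)=\sum_{v\in W}f(v)$. The \emph{blocks} of a graph are its 2-connected components, including bridges and isolated vertices. A node of a rooted tree counts as its own descendant.

\subsection{Minors}
Let $h=\max(4,|V(H)|)$. All input graphs, and all minors that we form from them, are $K_h$-minor-free. We use three known facts.
\begin{enumerate}[label=(F\arabic*)]
\item There is an integer $d\ge1$ such that a $K_h$-minor-free graph on $m$ vertices has at most $dm$ edges~\cite{Kos,Tho}.
\item Such a graph has a tree decomposition of width $O(\sqrt m)$, computable in polynomial time~\cite{AST}.
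\item Let $G$ be connected and $\Delta\ge3$. If $G-X$ has at most $(\Delta-2)|X|+2$ components for every $X$, then $G$ has a spanning tree of maximum degree at most $\Delta$~\cite{Win}. One of maximum degree at most $\Delta+1$ can then be found in polynomial time~\cite{FR}.
\end{enumerate}
We fix $c:=2d+2$.

\begin{lemma}\label{lem:sparse}
Let $\CC$ and $\CY$ be families of connected sets, all pairwise disjoint, and let $w\colon\CY\to[0,\omega]$. For $C\in\CC$, let $w_C$ be the total weight of the members of $\CY$ adjacent to $C$. Then
\[\sum_{C\in\CC}\max(w_C-d\omega,0)\le d\cdot w(\CY).\]
\end{lemma}
\begin{proof}
Suppose first that $w\equiv\omega=1$. Discard the sets $C$ with $w_C\le d$ and contract all other sets. Then (F1) gives $\sum_Cw_C\le d(|\CC|+|\CY|)$. In general, apply this to $\{Y:w(Y)>\theta\}$ and integrate over $\theta\in[0,\omega]$.
\end{proof}

A family $\CF$ of connected sets is \emph{monotone} if it contains all connected supersets of its members. Let $\nu(\CF)$ be the maximum number of pairwise disjoint members. Families are given by polynomial-time membership tests. The next lemma is the standard Erd\H os--P\'osa argument on tree decompositions~\cite{RS}.

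\begin{lemma}\label{lem:hit}
For a monotone family $\CF$ in a graph on $m$ vertices, we can find in polynomial time a set of $O(\nu(\CF)\sqrt m)$ vertices that meets every member.
\end{lemma}
\begin{proof}
Root the decomposition from (F2). Repeatedly take a lowest node $t$ such that the union of the bags in its subtree contains a member not yet met, and select the bag of $t$. By the choice of $t$, every member that is still not met avoids all bags of this subtree. So the members that we find are pairwise disjoint.
\end{proof}

\section{Permutation CSPs with Size Constraints}\label{sec:csp}

\subsection{Problem Definitions}
We follow~\cite{MMNT}. An instance consists of a \emph{constraint graph} $G$, whose vertices are the variables, and a domain $D$. Each vertex has a unary constraint. Each edge has a relation on $D$ in which either coordinate determines the other. Hence, along a path of satisfied constraints, the value at one end determines all values; we call this \emph{propagation}.

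A \emph{size constraint} consists of $w\colon V(G)\times D\to\mathbb N$, a bound $q\in\mathbb N$, and a sign $\le$ or $\ge$. It compares $\sum_{v\in W}w(v,\alpha(v))$ with $q$ for an assignment $\alpha$ of a set $W$. We put $\|\CS\|=\prod(q+2)$, with the product taken over all constraints in $\CS$. A set $W$ is \emph{satisfiable} if some $\alpha\colon W\to D$ satisfies the unary and binary constraints inside $W$ and all size constraints.

In \textsc{Perm CSP Vertex Deletion} we are also given $U\subseteq V(G)$ and $k$. We ask for $Z\subseteq V(G)\setminus U$ with $|Z|\le k$ such that every component of $G-Z$ is satisfiable. In the \textsc{2Conn} version, every block of $G-Z$ must be satisfiable, and only $\le$-constraints are allowed. In the edge versions, $U$ and $Z$ are sets of edges.

\subsection{Reductions}
As in~\cite{MMNT}, the edge versions reduce to the vertex versions. Subdivide each edge $e=uv$ by a variable $x_e$ of weight zero. Put an equality constraint on $ux_e$ and the constraint of $e$ on $x_ev$. All original vertices, and the $x_e$ with $e\in U$, are undeletable. In the \textsc{2Conn} version, also restrict $x_e$ to those values of $u$ that extend to a satisfying assignment of $\{u,v\}$. This makes the two halves of a bridge satisfiable exactly when the bridge is. Since $h\ge4$, the new graph is $K_h$-minor-free. From now on we consider only vertex deletion.

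\begin{proof}[Proof of Corollary~\ref{cor:apps}]
We need formulations with $\kappa=k^{O(1)}$. Those in~\cite[Section~3.2]{MMNT} qualify, using the one with a size constraint for \textsc{Multiway Cut}, except for \textsc{(Two) Subset Feedback Vertex Set}. In these two problems, each block must have at most two vertices or at most $j$ terminals, where $j\in\{0,1\}$. Take $D=\{0,1\}$ and equality on all edges. One size constraint allows at most two vertices of value $0$, and another allows at most $j$ terminals of value $1$.
\end{proof}

\section{Structural Analysis}\label{sec:structure}

\subsection{Tethered Decompositions}

A \emph{frame} is a pair $(G,B)$ in which $V(G)\setminus B$ is an independent set of vertices of degree at most $c$, called \emph{connectors}. Connectors will stand for subgraphs that have already been processed. Theorem~\ref{thm:one} only needs the case $B=V(G)$.

For $A\subseteq V(G)$ and a collection $\CP$ of paths, let $F(A,\CP)$ be the graph on $V(G)$ that has the edges of $G[A]$ and, for each path in $\CP$, an edge joining its ends.

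\begin{definition}
A \emph{tethered decomposition} of $(G,B)$ consists of a rooted tree, a set $A\subseteq V(G)$, an integer $L$, and the following data at each node $t$:
\begin{itemize}
\item sets $R_t\subseteq V(G)$ and $S_t\subseteq R_t\cap B$;
\item a collection $\CP_t$ of paths in $G[R_t]$, the \emph{tethers}, each end of which lies in $S_t$ or is a connector.
\end{itemize}
At the root, $R_t=V(G)$. If $R_t$ is a single connector, then $t$ is a leaf. Otherwise the sets $R_s$ of the children $s$ of $t$ are the components of $G[R_t]-S_t$.

The \emph{bag} of $t$ is $\beta(t)=N(R_t)\cup S_t$. We write $\CP^t$ for the collection of tethers of $t$ and its $L$ nearest proper ancestors.
\end{definition}

\begin{theorem}\label{thm:decomp}
Let $(G,B)$ be a frame with $B\neq\emptyset$ and at most $n$ vertices, let $2\le k=O(n)$, and let $\ell=\lceil\log(k\log n)\rceil$. For some $r=O(\sqrt k\,\ell)$, we can compute in time $n^{O(1)}$ a list of tethered decompositions with the following properties.
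\begin{enumerate}[label=(\Roman*)]
\item In each of them, for every node $t$, we have $|\CP^t|\le2^{O(\ell)}$, and $\beta(t)$ meets at most $r$ components of $F(A,\CP^t)$.
\item For every $X\subseteq V(G)$ with $|X|\le k$, one of them is \emph{good for $X$}: the set $X$ avoids $A$, and for every $t$ it meets at most $r$ tethers of $\CP^t$.
\end{enumerate}
The same holds with $\ell=\lceil\log k\rceil$ for a randomized algorithm, where (II) holds for each fixed $X$ with probability at least $1-4^{-n}$.
\end{theorem}

For $\CD\subseteq\CP^t$ with $|\CD|\le r$, the \emph{cells} are the nonempty intersections of $\beta(t)$ with the components of $F(A,\CP^t\setminus\CD)$. The following is immediate.

\begin{observation}\label{obs:cells}
There are $2^{O(r\ell)}$ choices for $\CD$, and each gives at most $2r$ cells. Any two vertices of a cell are joined by a path in the union of $G[A]$ and the tethers of $\CP^t\setminus\CD$. Suppose that the decomposition is good for $X$ and that $\CD$ consists of the tethers of $\CP^t$ met by $X$. Then these paths avoid $X$, and each vertex of $X\cap\beta(t)$ forms a cell by itself.
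\end{observation}

\subsection{Partitions along Spanning Trees}

\begin{lemma}\label{lem:part}
Let $G$ have a given spanning tree $T$ of maximum degree $\Delta=O(1)$. Let $f$ be nonnegative vertex weights with $f(V(G))\le m$, where $m\ge1$. In polynomial time we can partition $V(G)$ into $O(m)$ parts, each inducing a subtree of $T$, such that every part is a single vertex or is \emph{ordinary}. Here a part is ordinary if it has weight at most $1$ and is adjacent in $G$ to at most $\Delta':=(4d+1)(\Delta+1)$ other parts.
\end{lemma}
\begin{proof}
Root $T$. While the remaining tree has weight more than $1$, take a lowest vertex $v$ whose subtree has weight more than $1$. Make $\{v\}$ and the subtrees of its children into parts, and remove them. Whatever remains at the end is one more part. This gives $m_0\le(\Delta+1)m+1$ parts, each a single vertex or of weight at most $1$.

Next, whenever an edge of $T$ divides a part into two subtrees that are each adjacent to more than $4d$ other parts, split the part there. A part created in this way stays adjacent to more than $4d$ parts for as long as it exists. If there are $m_1$ parts at the end, then (F1) gives $4d(m_1-m_0)\le2dm_1$. Hence $m_1\le2m_0$.

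Now, in each part, orient every edge of $T$ away from a side that is adjacent to at most $4d$ other parts. Let $v$ be a sink. Split the part into $\{v\}$ and the at most $\Delta$ branches at $v$. Each branch is adjacent to at most $4d$ other old parts, and hence to at most $\Delta'$ new ones.
\end{proof}

\subsection{Tethered Separators}

A set $S$ in a frame is \emph{closed} if $N(y)\subseteq S$ for every connector $y\in S$. A \emph{tethering} of $S$ is a pair $(A,\CP)$, where $A\subseteq S$ and $\CP$ is a collection of paths with ends in $S$. Its \emph{atoms} are the components of $G[A]$ and the single vertices of $S\setminus A$.

\begin{proposition}\label{prop:sep}
Let $(G,B)$ be a frame. Let $\CF$ be a monotone family with $\nu(\CF)\le4d+1$, no member of which is a single connector. Let $p$ be nonnegative weights with $p(V(G))\le k$, and let $\rho\ge1$ be an integer. In time polynomial in the input size and $\rho$, we can find a closed set $S$ that meets every member of $\CF$, and a tethering $(A,\CP)$ of $S$, such that
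\begin{enumerate}[label=(\alph*)]
\item there are $(k\rho)^{O(1)}$ atoms and paths,
\item $S$ meets $O(\sqrt k)$ components of $F(A,\CP)$, and
\item $p(A)\le1/\rho$ and $\sum_{P\in\CP}p(P)=O(\sqrt k)$.
\end{enumerate}
The hidden constants do not depend on $\rho$.
\end{proposition}

We begin with the main case.

\begin{lemma}\label{lem:sep}
Proposition~\ref{prop:sep} holds if a spanning tree $T$ of $G$ of maximum degree $\Delta=O(1)$ is given. In this case, no atom is a single connector.
\end{lemma}
\begin{proof}
Put $f(y)=0$ for connectors and $f(v)=p(v)+p(N(v)\setminus B)$ for $v\in B$. Then $f(V(G))\le ck$. Also, $p(W)\le f(W)$ for every connected set $W$ other than a single connector.

\medskip\noindent\emph{Step 1: Tiles and pieces.}
Let $\varepsilon=1/(C_0k^3\rho^2)$ for a large constant $C_0$. Apply Lemma~\ref{lem:part} to $T$ and $f/\varepsilon$, obtaining $m=O(k/\varepsilon)$ parts. Call the ordinary parts \emph{tiles} and the remaining vertices \emph{hubs}. Every hub is in $B$, because a connector has weight $0$ and degree at most $c\le\Delta'$. Let $\Lambda$ be the adjacency graph of the tiles. We identify a set of tiles with its union.

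Call a connected set $C$ of $\Lambda$ \emph{big} if
\[f(C)>1,\qquad\text{or}\qquad C\in\CF,\qquad\text{or}\qquad\sum_{\text{hubs }v\in N(C)}\min(1,f(v))>d+1 .\]
The big sets form a monotone family. There are $O(k)$ disjoint ones at most; for the third kind this is Lemma~\ref{lem:sparse}. By Lemma~\ref{lem:hit}, a set $\CU_1$ of $O(k\sqrt m)$ tiles meets all big sets. Let $\CU$ consist of $\CU_1$ and its neighbors in $\Lambda$, so $|\CU|=O(k\sqrt m)$.

The components of $\Lambda-\CU$ are called \emph{pieces}. Each piece $C$ lies in a component $C^+$ of $\Lambda-\CU_1$. The set $C^+$ is not big, and it contains all tiles adjacent to $C$. In particular, $C\notin\CF$. The hubs, the tiles in $\CU$, and the pieces are called \emph{units}; they partition $V(G)$.

For a connected set $C$ of $\Lambda$, form a tree $T_C$ on its vertices as follows. Take the subtrees of $T$ on its tiles, and add one edge of $G$ for each edge of a spanning tree of $\Lambda[C]$. The trees $T_C$, for $C$ a piece or a tile in $\CU$, form a forest. Extend it by edges of $T$ to a spanning tree $T'$. Then $T'$ has maximum degree at most $\Delta+\Delta'$, and every unit induces a subtree of $T'$.

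\medskip\noindent\emph{Step 2: The separator.}
Apply Lemma~\ref{lem:part} to $T'$ and $f$, and call the $O(k)$ parts \emph{districts}. Apply Lemma~\ref{lem:hit} to the graph obtained by contracting the districts. This gives a set $\CQ$ of $O(\sqrt k)$ districts whose union $Q$ meets every member of $\CF$.

Let $S_0$ be the union of those hubs and tiles of $\CU$ that meet $Q$ or are adjacent to a piece that meets $Q$. Any component of $G-S_0$ that meets $Q$ is a piece. So no component of $G-S_0$ is in $\CF$, that is, $S_0$ meets every member of $\CF$.

For a hub or tile $W\subseteq S_0$, put $W^*=W\cup N(W\setminus B)$. The union of all $W^*$ is closed. For a tile $W$, the set $W^*$ contains at most $\Delta'$ hubs. Removing them leaves a connected set $W^\circ$ with $f(W^\circ)\le(\Delta'+1)\varepsilon$. If $W^\circ$ is a single connector, we discard that connector. This is harmless: its neighbors are retained, and it is not by itself a member of $\CF$.

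Let $S$ be the resulting closed set, and let $A$ be the union of the retained sets $W^\circ$. For $C_0$ large enough,
\[p(A)=O(k\sqrt m\,\varepsilon)=O(k^{3/2}\varepsilon^{1/2})\le1/\rho .\]

\medskip\noindent\emph{Step 3: The tethers.}
As \emph{terminals} we take the hubs in $S$ and one vertex from each retained tile $W\subseteq S_0$. There are at most $m$ terminals, and every atom contains one. We claim that all but $O(\sqrt k)$ terminals are covered by $O(\sqrt k)$ trees in $G$, each of maximum degree $O(1)$ and $f$-weight $O(1)$.

The claim finishes the proof. In each tree, list the terminals in depth-first order, and let $\CP$ contain the tree paths between consecutive ones. These paths use each edge of the tree at most twice, and hence each vertex $O(1)$ times. Properties (a)--(c) follow.

To prove the claim, let $\CQ_2$ be the set of districts that can be reached from $\CQ$ in at most two steps, where a step leads from an ordinary district to an adjacent district. Then $|\CQ_2|=O(\sqrt k)$. Call a unit \emph{split} if it is not contained in an ordinary district. A district that is not ordinary meets only one unit. A split unit that meets an ordinary district $K$ contains an edge of $T'$ leaving $K$. There is at most one such edge for each district adjacent to $K$. So only $O(\sqrt k)$ split units meet districts of $\CQ_2$.

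We use two kinds of trees. First, we take $T'[K]$ for each ordinary $K\in\CQ_2$. Second, for each split piece $C$ that meets $Q$, we take $T_{C^+}$ and attach as a leaf each hub $v\in N(C^+)$ with $f(v)\le1$. This tree has bounded degree, as each tile is adjacent to at most $\Delta'$ hubs. Since $C^+$ is not big, the tree has weight at most $d+2$ and misses at most $d+1$ hubs of $N(C^+)$.

Consider a hub or tile $W\subseteq S_0$. Its terminals are the hubs in $W^*$ and the vertex chosen in $W$, if there is one. Every terminal belongs to some $W$ in this sense.
\begin{itemize}
\item Suppose that $W$ is adjacent to a split piece $C$ that meets $Q$. Then the terminals of $W$ lie in $C^+$ or are hubs in $N(C^+)$. They are covered, apart from the at most $d+1$ hubs missed for $C$.
\item Otherwise $W$ meets a district $K$ that is at most one step from $\CQ$. If $W$ is split, we leave its $O(1)$ terminals uncovered; this happens $O(\sqrt k)$ times. If not, then $K$ is ordinary and $W\subseteq K$, so $W^*$ lies within districts of $\CQ_2$. Each terminal of $W$ is then covered by a tree of the first kind, or is one of the $O(\sqrt k)$ split hubs in these districts.\qedhere
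\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
At most $4d+1$ components of $G$ belong to $\CF$, and we treat them separately. So let $G$ be connected with $V(G)\in\CF$.

We maintain a set $B'\subseteq B$ such that every component of $G-B'$ has at most $c$ neighbors and is not in $\CF$. Initially $B'=B$. Suppose that there is $X\subseteq B'$ with $|X|\le c$ such that at least two components of $G-X$ meet $B'$.
\begin{itemize}
\item If exactly one component $C$ of $G-X$ is in $\CF$, replace $B'$ by the smaller set $(B'\cap C)\cup X$. The invariant is preserved.
\item Otherwise add the vertices of $X$ to $S$, and finish by recursing on each component of $G-X$ that is in $\CF$.
\end{itemize}
The leaves of the recursion tree are disjoint members of $\CF$, and no call has exactly one child. So there are $O(1)$ calls, and we can unite their outputs after multiplying $\rho$ by a constant.

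It remains to treat the case where no such $X$ exists. Obtain $J$ from $G$ by contracting each component of $G-B'$ and then identifying contracted vertices that have the same neighborhood. Then $J$ is a connected minor of $G$, and $(J,B')$ is a frame.

We show that $J-X$ has $O(|X|)$ components for every nonempty $X\subseteq V(J)$. Put $X'=(X\cap B')\cup N(X\setminus B')$, so that $X'\subseteq B'$ and $|X'|\le c|X|$. A component of $J-X$ either meets $X'$ or is a component of $J-X'$, so it suffices to count the latter. If at least two of them meet $B'$, then each of these has more than $c$ neighbors. By Lemma~\ref{lem:sparse} there are at most $d|X'|$ of them.

The other components are connectors with distinct neighborhoods in $X'$, and we count them as in~\cite{Gaj}. Go through them in turn. Whenever the neighborhood of one is not yet a clique, contract that connector to a missing edge. This happens at most $d|X'|$ times. The remaining neighborhoods are distinct cliques in a $2d$-degenerate graph on $X'$, so there are at most $4^d|X'|$ of them.

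By (F3), we can now find a spanning tree of $J$ of bounded degree. Give each vertex of $J$ the weight of the set that it represents. Every connected set of $J$, other than a single connector, represents a connected set of $G$. Let $\CF_J$ consist of those that represent members of $\CF$. Apply Lemma~\ref{lem:sep} to $J$ and $\CF_J$. Replace the resulting sets $S$ and $A$ by the sets they represent, and replace each path by a path inside the set it represents, with corresponding ends. Atoms stay connected, closedness and (a)--(c) are preserved, and no component of $G-S$ is in $\CF$.
\end{proof}

\subsection{Obtaining the Decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $C_1$ be a large constant, and put $\gamma=C_1\ell/\sqrt k$ and $\rho=\lfloor6\gamma k\rfloor+1$. Choose $L=O(\ell)$ such that $m:=2^L$ bounds the number of atoms and paths in Proposition~\ref{prop:sep}.

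We build the tree from the top. At a node $t$ with $R_t\cap B\ne\emptyset$, we apply the proposition to the frame induced on $R_t$. The family $\CF_t$ and the weights are specified below. If the output is $\hat S_t$ with tethering $(A_t,\CP_t)$, we set $S_t=\hat S_t\cap B$ and add $A_t$ to $A$. Since $\hat S_t$ is closed, its connectors become leaves. Thus the atoms of the proper ancestors of $t$ are disjoint from each other and from $R_t$.

\medskip\noindent\emph{The family $\CF_t$.}
Give weight $\min(2^j,m)$ to each atom of the $j$-th ancestor of $t$ that is adjacent to $R_t$, for all $j\ge1$. Let $w_t$ be the total weight. A connected set $C\subseteq R_t$ belongs to $\CF_t$ if
\begin{itemize}
\item $|C\cap B|>|R_t\cap B|/2$, or
\item the atoms adjacent to $C$ have total weight more than $cm+w_t/4$.
\end{itemize}
This family is monotone and contains no single connector. By Lemma~\ref{lem:sparse}, $\nu(\CF_t)\le4d+1$.

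The first condition ensures that the proposition is applied on at most $\log n+1$ levels. For a child $s$ that is not a connector, the second condition gives
\[w_s\le2(cm+w_t/4)+2m .\]
By induction, $w_t\le(4c+4)m$. So at most $4c+4$ atoms adjacent to $R_t$ come from ancestors at distance more than $L$. Each of them lies in one component of $F(A,\CP^t)$. The rest of $\beta(t)$ is covered by $L+1$ sets $\hat S_s$ whose tethers belong to $\CP^t$. By (b), the bag meets $O(L\sqrt k)$ components. Bags of connectors have at most $c$ vertices. This proves (I), whatever weights are used.

\medskip\noindent\emph{The weights.}
A \emph{stage} consists of $\ell$ consecutive levels. Suppose that the earlier stages are fixed. Given positive weights $p$ on $V(G)$, we build the next stage by using the weights $kp/p(R_t)$ at each node $t$. Define $\load(v)$ to be the number of new tethers containing $v$, plus $\rho$ if $v$ lies in a new set $A_t$. Then $\load(v)\le\lambda:=\ell m+\rho$. The sets $R_t$ on one level are disjoint, so (c) gives, for $C_1$ large enough,
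\[\sum_vp(v)\load(v)\le\gamma\,p(V(G)).\]

We build $M=\lceil\lambda\log n/\gamma\rceil=2^{O(\ell)}\log n$ versions of the stage. Version $j$ uses the weights $p_j$, where $p_1\equiv1$ and $p_{j+1}(v)=p_j(v)(1+\load_j(v)/\lambda)$. For every vertex $v$,
\[2^{\sum_j\load_j(v)/\lambda}\le p_{M+1}(v)\le n(1+\gamma/\lambda)^M\le n\,4^{\gamma M/\lambda}.\]
Therefore $\sum_j\load_j(v)\le3\gamma M$. If $|X|\le k$, then at least half of the versions satisfy $\load_j(X)\le6\gamma k<\rho$. In such a version, $X$ avoids the new sets $A_t$ and meets fewer than $\rho$ new tethers.

Each $\CP^t$ involves $O(1)$ stages. So if we choose such a version at every stage, the decomposition is good for $X$ with $r=O(\sqrt k\,\ell)$.

For $\ell=\lceil\log(k\log n)\rceil$ we have $M=2^{O(\ell)}$. We output all $M^{\lceil(\log n+1)/\ell\rceil}=n^{O(1)}$ sequences of choices. For $\ell=\lceil\log k\rceil$ we choose uniformly at random in each stage. This succeeds with probability at least $1/(2n)$, and we repeat it $O(n^2)$ times.
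\end{proof}

\subsection{Controlling Cut Vertices}

Let $B\subseteq V(G)$. The \emph{classes} of $B$ are the single vertices of $B$ and the components of $G-B$. Given $Z\subseteq V(G)$, a vertex $x\notin Z$ is \emph{essential} if two vertices of $B\setminus(Z\cup\{x\})$ are connected in $G-Z$ but not in $G-Z-x$.

\begin{lemma}\label{lem:cut}
Let $R$ be a connected set with $|N(R)|\le c$. In polynomial time we can find $B$ with $N(R)\subsetneq B\subseteq N[R]$ such that
\begin{enumerate}[label=(\roman*)]
\item every component of $G-B$ has at most $c$ neighbors, and
\item for every $Z\subseteq V(G)$, the essential vertices lie in $O(|Z|+1)$ classes.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_0$ consist of $N(R)$ and one vertex of $R$. Call $B$ \emph{admissible} if $B_0\subseteq B\subseteq N[R]$ and (i) holds. We start with $B=N[R]$.

Let $K$ be a connected set that avoids $B_0$ and has $|N(K)|\le d+2$, and put $E=N(K)\setminus B$. We call $K$ \emph{reducible} in either of two cases:
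\begin{itemize}
\item $|E|\le1$ and $K$ meets $B$;
\item $E$ consists of two vertices in different classes, and $|K\cap B|\ge3$.
\end{itemize}
A reducible set can be found in polynomial time by trying all candidates for $N(K)$.

\medskip\noindent\emph{Removing reducible sets.}
If $K$ is reducible, then $K\subseteq R$, and we claim that $B'=(B\setminus K)\cup N(K)$ is admissible. The set $K$ becomes a component with at most $c$ neighbors. Components of $G-B$ that avoid $N[K]$ do not change. Any other new component lies in an old component $C$ that contains exactly one vertex $x\in E$. Its neighbors belong to $(N(C)\setminus K)\cup\{x\}$. This set has size at most $c$, because a path from $x$ through $K$ to $B$ shows that $N(C)$ meets $K$.

We have $|B'|<|B|$ unless $E=\{x\}$ and $K\cap B=\{u\}$. In that case, we move to $B\setminus\{u\}$ if it is admissible, and to $B'$ otherwise. To see that the latter move makes progress, call a component \emph{large} if it has more than $d+2$ neighbors. Let $C$ be the component of $G-B$ that contains $x$. All other components adjacent to $u$ lie in $K$. So the component of $u$ in $G-(B\setminus\{u\})$ has its neighbors in $(N(K)\setminus\{x\})\cup(N(C)\setminus\{u\})$. It has more than $c$ neighbors, so $|N(C)|>c-d$, and $C$ is large. After moving to $B'$, the component $K$ is not large, and all other new components lie in $C\setminus\{x\}$. So the total size of the large components decreases.

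After $O(n^2)$ moves, we thus reach an admissible $B$ with no reducible set.

\medskip\noindent\emph{Counting.}
Fix $Z$. Let $Z'$ be the union of $B_0$, of $Z\cap B$, and of the sets $N(C)$ for all components $C$ of $G-B$ that meet $Z$. Then $|Z'|=O(|Z|+1)$. A \emph{witness} is a set of one of two kinds:
\begin{itemize}
\item a component of $G-Z-x$ that meets $B$, for some vertex $x$;
\item a component of $G-Z-\{x,y\}$ with at least three vertices in $B$, for some $x,y$ in different classes.
\end{itemize}
A witness that avoids $Z'$ has no neighbor in $Z\setminus B$. If it also had at most $d$ neighbors in $Z$, it would be reducible. By Lemma~\ref{lem:sparse}, there are therefore at most $|Z'|+d|Z|$ pairwise disjoint witnesses.

Root each component of $G-Z$ that meets $B$ at a vertex of $B$. Write $x\prec y$ if $x\ne y$ and $x$ lies on every path in $G-Z$ from the root to $y$. This order arranges the essential vertices in a rooted forest. For each essential $x$, some component of $G-Z-x$ meets $B$ and consists of vertices $v\succ x$. For the leaves $x$ of the forest, these witnesses are disjoint. So the forest has $O(|Z|+1)$ leaves. It can thus be partitioned into $O(|Z|+1)$ chains in which each vertex but the last has the next one as its only child.

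In each chain, pick one vertex from every class that occurs, say $y_1\prec\dots\prec y_s$. For $i=1,8,15,\dots$ with $i+7\le s$, let $K_i$ be the component of $G-Z-\{y_i,y_{i+7}\}$ containing $y_{i+1}$. It contains a path through $y_{i+1},\dots,y_{i+6}$. A path with $b$ vertices in $B$ meets at most $2b+1$ classes, so $K_i$ is a witness.

Every $v\in K_i$ satisfies $y_i\prec v$ but not $y_{i+7}\preceq v$. Since the chains do not branch, all these witnesses, over all chains, are pairwise disjoint. So there are $O(|Z|+1)$ of them, and (ii) follows.
\end{proof}

\section{Algorithms for CSP Deletion Problems on Minor-Free Graphs}\label{sec:alg}

We give two dynamic programs. Both run in time
\begin{equation}\label{eq:time}
(2^\ell\kappa)^{O(\sqrt k\,\ell)}\,n^{O(1)},
\end{equation}
with $\ell$ as in Theorem~\ref{thm:decomp}, and neither ever accepts a no-instance.

For $\ell=\lceil\log k\rceil$, this is the randomized bound of Theorems~\ref{thm:one} and~\ref{thm:two}. Now let $\ell=\lceil\log(k\log n)\rceil$. If $\log n\le(k\log\kappa)^2$, then $\ell=O(\log(k\log\kappa))$ and $2^\ell\le\kappa^{O(1)}$, which gives the deterministic bound. Otherwise the logarithm of the first factor of~\eqref{eq:time} is $O(\sqrt{\log n}\,(\log\log n)^2)$, and the running time is polynomial.

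\subsection{Connected Components}

We apply Theorem~\ref{thm:decomp} with $B=V(G)$ and process each decomposition in the list. The $\ge$-constraints require some care. We must verify that the vertices we treat as connected really are connected, although a tether may run through all lower levels of the tree. Conditions (P1) and (P2) below do this while remembering each tether for only $L$ levels.

A \emph{type} at $t$ is a triple $(\CD_t,Z_t,\alpha_t)$ obtained as follows. Choose $\CD_t\subseteq\CP^t$ with $|\CD_t|\le r$. Choose a union $Z_t$ of one-vertex cells that avoids $U$, $A$, and the tethers of $\CP^t\setminus\CD_t$. In each other cell, choose a value for its first vertex and propagate it along fixed paths from Observation~\ref{obs:cells}. The resulting assignment $\alpha_t$ must satisfy all unary and binary constraints inside $\beta(t)\setminus Z_t$. There are $(2^\ell|D|)^{O(r)}$ types.

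Consider a set $Z\subseteq N[R_t]\setminus(U\cup A)$, an assignment $\alpha$ of $N[R_t]\setminus Z$, and a subset $\CD$ of the tethers that belong to $\CP^t$ or to descendants of $t$. Call the rest of these tethers \emph{intact}. For a descendant $s$ of $t$, let $G_s^+$ be the graph on $V(G)$ with the following edges:
\begin{itemize}
\item the edges of $G[A]$, and the edges of $G-Z$ with an end in $R_s$;
\item an edge between the ends of each intact tether that belongs to $\CP^s$ or to a descendant of $s$.
\end{itemize}
We call $(Z,\alpha,\CD)$ a \emph{partial solution} at $t$ if every descendant $s$ of $t$ satisfies the following.
\begin{enumerate}[label=(P\arabic*)]
\item The restrictions of $\CD$ to $\CP^s$, and of $Z$ and $\alpha$ to $\beta(s)$, form a type at $s$.
\item If $s\ne t$ and $P$ is an intact tether of the ancestor of $s$ at distance $L+1$, then for every maximal subpath of $P$ inside $R_s$, its two neighbors on $P$ are connected in $G_s^+$.
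\item Every component of $G_s^+$ contained in $R_s\setminus Z$ satisfies the size constraints under $\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:one}
If $(Z,\alpha,\CD)$ is a partial solution at the root, then every component of $G-Z$ is satisfiable. Conversely, every solution $Z$ for which the decomposition is good extends to a partial solution at the root.
\end{lemma}
\begin{proof}
Every vertex and every edge lies in a bag, so $\alpha$ satisfies the unary and binary constraints of $G-Z$. We show that the ends of each intact tether $P\in\CP_u$ are connected in $G-Z$, by induction starting from the deepest nodes $u$.

A vertex of $P$ lies either in $S_s$ for a descendant $s$ of $u$ at distance at most $L$, or in $R_s$ for a descendant $s$ at distance $L+1$. In the first case it avoids $Z$ by (P1). By (P2), each maximal subpath of the second kind can be bypassed in $G_s^+$. Every edge of $G_s^+$ is an edge of $G-Z$ or comes from an intact tether of a node strictly deeper than $u$. This completes the induction. So at the root $t$, the graphs $G_t^+-Z$ and $G-Z$ have the same components, and (P3) gives the size constraints.

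For the converse, let $\alpha$ satisfy all components of $G-Z$, and let $\CD$ consist of all tethers met by $Z$. Observation~\ref{obs:cells} gives (P1). The intact tethers are paths of $G-Z$, which gives (P2). A component of $G_s^+$ inside $R_s\setminus Z$ is a component of $G-Z$, which gives (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The \emph{signature} of a partial solution at $t$ records:
\begin{itemize}
\item $\CD\cap\CP^t$ and the restrictions of $Z$ and $\alpha$ to $N(R_t)$;
\item the partition of $N(R_t)\setminus Z$ by the components of $G_t^+$;
\item for each such component and each size constraint, the weight of its vertices in $R_t$, truncated at $q+1$.
\end{itemize}
For each signature we compute the minimum of $|Z\cap R_t|$, bottom-up.

At $t$, fix a type. Start from the partition of $\beta(t)\setminus Z_t$ into cells, and merge cells along the edges inside this set that have an end in $S_t$. Record the weights of $S_t\setminus Z_t$ and the cost $|Z_t\cap S_t|$. Then process the children $s$ one at a time. For each, try all signatures that agree with the type. Check (P2) using the partition in the signature, join that partition with the current one, and add up weights and costs. Finally, check (P3) for the classes that avoid $N(R_t)$, and restrict to $N(R_t)$.

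This computes the correct partition. Indeed, $G_s^+\subseteq G_t^+$ for each child $s$. Conversely, cut a path of $G_t^+$ between bag vertices at its visits to $\beta(t)$. Each portion is one of the edges used for the initial merging, or lies in $F(A,\CP^t\setminus\CD)$, or lies in some $G_s^+$. The weights are correct because the sets $R_s$ and $S_t$ partition $R_t$, and an edge of $G_t^+$ with an end in $R_s$ belongs to $G_s^+$.

All partitions that occur are coarsenings of the partition into at most $2r$ cells. So each type gives $(r\|\CS\|)^{O(r)}$ intermediate states, and~\eqref{eq:time} follows. We accept if some decomposition has a partial solution of cost at most $k$ at the root. This is correct by Lemma~\ref{lem:one} and Theorem~\ref{thm:decomp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bis}]
Use the edge version with equality constraints, and add one counter to the signature. This multiplies the size of the tables by $O(n)$. For \textsc{Minimum Bisection}, take $D=\{0,1\}$ and count the original vertices of $R_t$ with value $1$. For \textsc{$s$-Way Cut}, take $|D|=1$ and count the components of $G_t^+$ inside $R_t\setminus Z$. By the proof of Lemma~\ref{lem:one}, at the root this is the number of components of $G-Z$.
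\end{proof}

\subsection{Two-Connected Components}

A vertex $v$ for which $\{v\}$ is not satisfiable belongs to every solution. We remove such vertices first and decrease $k$, rejecting if one of them is in $U$.

A \emph{hyperforest} on a set is a family of subsets of size at least two, called \emph{groups}, whose incidence graph is acyclic. The blocks of a graph with at least two vertices form a hyperforest that covers all edges. Conversely, if a hyperforest covers all edges, then each such block lies within one group. Since we have only $\le$-constraints, subsets of satisfiable sets are satisfiable. So all blocks of $G-Z$ are satisfiable if and only if the edges of $G-Z$ are covered by a hyperforest on $V(G)\setminus Z$ with satisfiable groups.

A \emph{partial solution} for a connected set $R$ consists of
\begin{itemize}
\item a set $Z\subseteq N[R]\setminus U$, whose \emph{cost} is $|Z\cap R|$;
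\item a hyperforest on $N[R]\setminus Z$ that covers the edges of $G-Z$ with an end in $R$;
\item for each group $W$, an assignment that satisfies the unary constraints, the size constraints, and the constraints of those edges inside $W$ that have an end in $R$.
\end{itemize}
A group is \emph{open} if it has at least two vertices in $N(R)$. The \emph{signature} records $Z\cap N(R)$ and the partition of $N(R)\setminus Z$ by connectivity in the hyperforest. For each open group $W$, it also records $W\cap N(R)$, the values on this set, and the weights of $W\cap R$.

If the instance has a solution, fix one, $Z^*$, together with a satisfying assignment for each block of $G-Z^*$. Intersecting the blocks with $N[R]$, and dropping sets of size less than two, gives the \emph{induced} partial solution for $R$. A \emph{table} for $R$ is a set of signatures with costs. It is \emph{correct} if every entry comes from a partial solution, and the induced signature appears with at most the induced cost.

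Let $S\subseteq R$ and $\beta=N(R)\cup S$. A \emph{type} on $\beta$ consists of a set $Z_0\subseteq\beta\setminus U$, a hyperforest $\CH$ on $\beta\setminus Z_0$, and an assignment for each group that satisfies the unary constraints. The edges inside $\beta\setminus Z_0$ with an end in $S$ must be covered and satisfied. Intersecting $Z^*$ and the blocks with $\beta$ gives the \emph{induced} type.

\begin{lemma}\label{lem:glue}
Suppose that we have correct tables for the components $R_1,R_2,\dots$ of $G[R]-S$, and a list of types on $\beta$ that includes the induced one. Suppose that each type has $O(r)$ groups and $O(r)$ connectivity classes. Then we can compute a correct table for $R$ with $(r\|\CS\|)^{O(r)}$ entries per type, in time polynomial in this number, in $n$, and in the sizes of the list and the given tables.
\end{lemma}
\begin{proof}
Fix a type, and process the sets $R_i$ one at a time. We keep the current connectivity partition $\pi$ of $\beta\setminus Z_0$, the weights collected in $R$ by each group of $\CH$, and the minimum cost.

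For $R_i$, put $\partial=N(R_i)\setminus Z_0$. We try the entries whose deleted boundary vertices are $Z_0\cap N(R_i)$, and whose open groups have as their traces exactly the sets $W\cap\partial$ of size at least two with $W\in\CH$, with matching values. Each open group is united with the group from which its trace comes.

We must test whether the result is a hyperforest. The incidence graph of a family on a set $V$ has cycle rank
\[\sum_W(|W|-1)-|V|+\#\text{components}.\]
Let $\pi_i$ be the partition in the entry, and let $\pi_i^0$ be the partition of $\partial$ generated by the traces. The traces form a hyperforest, so uniting the groups reduces the sum of the terms $|W|-1$ by $|\partial|-|\pi_i^0|$. The two ground sets share $|\partial|$ vertices. The total number of components drops by $|\pi_i|+|\pi|-|\pi\vee\pi_i|$. Thus the new cycle rank is
\[|\pi_i^0|-|\pi_i|-\bigl(|\pi|-|\pi\vee\pi_i|\bigr).\]
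We keep the entry if this is zero, replace $\pi$ by $\pi\vee\pi_i$, and add up weights and costs. States in which a weight exceeds its bound are discarded. At the end, we check the size constraints of the groups of $\CH$, now including their vertices in $N(R)$, and restrict to $N(R)$.

Every entry produced comes from a partial solution. Here we use that an edge lies in at most one group of a hyperforest, so its constraint has been checked in that group. Conversely, a block that meets $R_i$ and has at most one vertex in $N(R_i)$ is contained in $N[R_i]$. Hence gluing the induced partial solutions for the sets $R_i$ along the induced type gives the induced partial solution for $R$. So its signature is produced, with at most its cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We recursively compute a correct table for a connected set $R$ with $|N(R)|\le c$. We start with the components of $G$, and accept if their minimum costs sum to at most $k$.

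Given $R$, compute $B$ by Lemma~\ref{lem:cut} and recurse on the components of $G[R]-B$. Since $B\cap R\neq\emptyset$, there are at most $n$ calls in total. Contracting these components in $G[R]$ gives a frame whose connectors have correct tables. Let $X$ be the set of vertices of the frame whose class contains a vertex of $Z^*$ or an essential vertex for $Z^*$. By Lemma~\ref{lem:cut}, $|X|=O(k)$. We apply Theorem~\ref{thm:decomp} to the frame, with this bound in place of $k$.

We process each decomposition bottom-up by Lemma~\ref{lem:glue}, viewing $R_t$ as a subset of $V(G)$. At a node $t$, the set $\beta=N_G(R_t)\cup S_t$ consists of $\beta(t)$ and at most $c$ vertices of $N(R)$. We regard the latter as additional one-vertex cells. For each $\CD\subseteq\CP^t$ with $|\CD|\le r$, we list the types with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $Z_0$ is a union of one-vertex cells.
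\item Every group is a union of cells, and every cell with at least two vertices lies in exactly one group.
\item Within a group, the values on a cell are propagated from its first vertex along fixed simple paths of $G$. These are the paths of Observation~\ref{obs:cells}, with each connector replaced by a path through its component.
\end{enumerate}
The incidence graph between groups and cells is a forest, and a group that is a single cell meets no other group. So there are $O(r)$ groups, incidences, and connectivity classes. The list therefore has $(2^\ell|D|)^{O(r)}$ types.

Suppose that the decomposition is good for $X$, and let $\CD$ consist of the tethers of $\CP^t$ met by $X$. We check that the induced type is listed. Property (i) follows from Observation~\ref{obs:cells}.

Consider a cell with at least two vertices. Its paths avoid $Z^*$ and all essential vertices, and their ends are in $B$. So each path lies in one block of $G-Z^*$: otherwise an inner vertex would separate its ends and be essential. Moreover, a vertex $v\in B$ that is not essential lies in at most one block containing another vertex of $B$. Hence the whole cell, together with its paths, lies in one block, and no other block with two vertices in $B$ meets the cell. This gives (ii) and (iii).

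So a good decomposition yields a correct table for $R$. Every other decomposition yields only entries that come from partial solutions. We unite all these tables, keeping the minimum cost for each signature. Since $|N(R)|\le c$, the result has $\kappa^{O(1)}$ entries. The total running time is~\eqref{eq:time}. In the randomized version, the probability that some call has no good decomposition is at most $n4^{-n}\le2^{-n}$.
\end{proof}

\end{document}
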